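\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hc}{\mathcal H_\infty}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Contraction in the Hausdorff dimension without differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Pines, Margaliot and Slotine showed that a compact strongly invariant set of an $\alpha$~contracting $C^1$ system in~$\R^n$ has Hausdorff dimension below~$\alpha$. We extend this theorem to nonsmooth vector fields, with the contraction condition imposed almost everywhere. For continuous piecewise~$C^1$ fields and for Lipschitz semialgebraic fields we prove the same bound, even for the upper box dimension, with no assumption on how trajectories meet the switching set. For general Lipschitz fields the bound is false. For the Euclidean matrix measure we prove instead that the Hausdorff dimension is below $\lceil n-(n-1)/\alpha\rceil$. For every $\alpha>1$ we construct time-periodic systems whose period map has an invariant set of dimension arbitrarily close to $\max\{\lceil\alpha\rceil,\,n-(n-1)/\alpha\}$. Thus, for every integer $1\le m<n$, $\alpha$~contraction of a Lipschitz system forces dimension below~$m$ exactly when $\alpha\le (n-1)/(n-m)$.
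\end{abstract}

\section{Introduction}

Consider the system
\begin{equation}\label{eq:sys}
\dot x=f(t,x),
\end{equation}
where $f:\R\times D\to\R^n$ is locally Lipschitz, $D\subseteq\R^n$ is open, and $n\ge2$. Write $x(t,a)$ for the solution with $x(0)=a$, and $J_f:=\partial f/\partial x$. This Jacobian exists almost everywhere~(a.e.).

Fix $\alpha=k+s\in[1,n]$, with $k$ an integer and $s\in[0,1)$. Wu, Pines, Margaliot and Slotine~\cite{wpms} introduced the $\alpha$~additive compound~$A^{[\alpha]}$ of a matrix~$A$. They called~\eqref{eq:sys} \emph{$\alpha$~contracting} if
\begin{equation}\label{eq:ac}
\mu_p(J_f^{[\alpha]})\le-\eta<0,
\end{equation}
where $\mu_p$ is the matrix measure induced by an $L_p$ norm. For example, if $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $(A+A^T)/2$, then
\[
\mu_2(A^{[\alpha]})=\lambda_1+\dots+\lambda_k+s\lambda_{k+1}.
\]
Their main dynamical result~\cite[Thm.~8]{wpms} concerns a compact set~$K$ that is \emph{strongly invariant}, meaning that $x(t,K)=K$ for all $t\ge0$. If $f$ is~$C^1$ and~\eqref{eq:ac} holds, then $\dim_HK<\alpha$. The theorem also allows a state-dependent scaling, and needs~\eqref{eq:ac} only on average along trajectories.

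This estimate builds on the work of Douady and Oesterl\'e~\cite{do} and Smith~\cite{smith}; see the monograph~\cite{kr}. In the differentiable case more is known. Hunt~\cite{hunt} replaced the Hausdorff dimension by the box dimension, and Chepyzhov and Ilyin~\cite{ci} did so in Hilbert space. Recently, Matveev and Pogromsky~\cite{mp} gave necessary and sufficient conditions for a $C^1$ flow to contract Hausdorff measure of fractional order.

All these proofs use the fact that the flow takes a small ball to an approximate ellipsoid. This can fail in systems with saturations, dead zones or rectified linear units. There are estimates for piecewise smooth maps under additional hypotheses involving the singularity set~\cite{rs}, and finite dimensionality of some nonsmooth attractors has been obtained by other methods~\cite{ppz}. Yet condition~\eqref{eq:ac} makes sense a.e.\ for every Lipschitz field, and for $\alpha=1$ and $\alpha=n$ it is classical that it still implies contraction of distances and of volumes, respectively. We are not aware of an earlier treatment of the intermediate values in this generality.

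We study compact sets with $x(\tau,K)=K$ for some $\tau>0$. These include strongly invariant sets, and invariant sets of the period map of a periodic system. Our results are as follows.
\begin{itemize}
\item If $f$ is continuous and piecewise~$C^1$, or locally Lipschitz and semialgebraic, then the a.e.\ form of the hypothesis in~\cite[Thm.~8]{wpms} implies that the upper box dimension of~$K$ is below~$\alpha$ (Thm.~\ref{thm:tame}).
\item For an arbitrary locally Lipschitz~$f$, the same hypothesis with $p=2$ implies (Thm.~\ref{thm:lip})
\begin{equation}\label{eq:main}
\dim_HK<n-\Big\lfloor\frac{n-1}{\alpha}\Big\rfloor .
\end{equation}
\item The bound $\dim_HK<\alpha$ fails for Lipschitz fields, even for sets of equilibria (Thm.~\ref{thm:eq}). For periodic systems and $\alpha>1$, the dimension can approach $\max\{\lceil\alpha\rceil,n-(n-1)/\alpha\}$ (Thm.~\ref{thm:per}).
\end{itemize}
So the right-hand side of~\eqref{eq:main} is the best integer bound for all $n$ and~$\alpha$. For $\alpha>1$ it is also the best real bound whenever $n\le3$ or $(n-1)/\alpha$ is an integer. For instance, the optimal bound for $2$~contracting systems in~$\R^{101}$ is~$51$ in the Lipschitz class, whereas piecewise smooth systems obey the bound~$2$.

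Section~\ref{sec:pre} collects the tools and states the hypothesis. Sections~\ref{sec:tame} and~\ref{sec:lip} prove the upper bounds, and Section~\ref{sec:sharp} gives the constructions. Open questions appear in the last section.

\section{Preliminaries}\label{sec:pre}

Balls $B(a,r)$ are closed and Euclidean, and $B_r:=B(0,r)$. The letters $c,C$ denote positive constants that may change from line to line. Fix smooth functions $\chi,\psi:\R\to[0,1]$ such that $\chi=1$ on $(-\infty,2]$, $\chi=0$ on $[3,\infty)$, $\psi=0$ on $(-\infty,1]$, $\psi'>0$ on $(1,4)$, and $\psi=1$ on $[4,\infty)$.

\subsection{Hausdorff and box dimensions}
Let $\Hc^\beta(E)$ be the infimum of $\sum_i(\diam E_i)^\beta$ over countable covers of~$E$. If $\Hc^\beta(E)=0$, then $\dim_HE\le\beta$. If $E$ can be covered by $C\delta^{-\beta}$ sets of diameter at most~$\delta$ for every $\delta\in(0,1)$, then $\dim_HE\le\overline{\dim}_BE\le\beta$.

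Write $|m|$ for the mass of a measure~$m$, and $I_d(m):=\iint|y-y'|^{-d}\,dm\,dm$. By Frostman's lemma~\cite[Thm.~8.8]{mattila}, a compact set $E\subset\R^n$ carries a measure with
\begin{equation}\label{eq:frost}
m(B(y,r))\le r^\beta\ \text{ for all }y,r,\qquad |m|\ge c\,\Hc^\beta(E).
\end{equation}
If $m$ is any finite measure on a compact set $E\subset\R^{n+1}$, and $d\in\{1,\dots,n\}$, then \cite[Thm.~9.7]{mattila} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:proj}
|m|^2\le C\,I_d(m)\int\vol_d(\pi_HE)\,dH .
\end{equation}
Here $\pi_H$ is the orthogonal projection onto~$H$, the integral is the average over $d$-dimensional subspaces, and $C=C(n)$.

\subsection{Matrix measures of the $\alpha$ additive compound}
Let $A^{(j)}$ and $A^{[j]}$ be the usual multiplicative and additive compounds. By~\cite[Cor.~3]{wpms},
\[
\mu_p(A^{[\alpha]})=(1-s)\mu_p(A^{[k]})+s\mu_p(A^{[k+1]}),
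\]
where the last term is omitted if $s=0$. Put $\omega_\alpha(X):=\sigma_1\cdots\sigma_k\sigma_{k+1}^s$, where $\sigma_1\ge\dots\ge\sigma_n$ are the singular values of~$X$. If $\dot X=A(t)X$, with $A$ bounded and measurable, then the usual matrix measure bound for $X^{(k)}$ and $X^{(k+1)}$ gives, as in~\cite[Prop.~7]{wpms},
\begin{equation}\label{eq:coppel}
\omega_\alpha(X(T))\le C\,\omega_\alpha(X(0))\exp\int_0^T\mu_p(A^{[\alpha]}(t))\,dt .
\end{equation}
For $p=2$, Ky Fan's maximum principle reads
\begin{equation}\label{eq:fan}
P(A):=\mu_2(A^{[\alpha]})=\max_{S\in\mathcal S}\tr(SA),\qquad
\mathcal S:=\{S=S^T:\ 0\le S\le I,\ \tr S=\alpha\}.
\end{equation}
So $P$ is sublinear, and $P(A+bI)=P(A)+b\alpha$ for $b\in\R$.

\subsection{$q$-convex domains}
Let $e_j(h)$ be the $j$th elementary symmetric function of the eigenvalues of a symmetric $n\times n$ matrix~$h$, with $e_0=1$. For $1\le q\le n$, let $\Gamma_q:=\{h:e_1(h),\dots,e_q(h)>0\}$. We use the following standard facts~\cite{garding}, \cite[Ch.~XV]{lieb}.
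\begin{itemize}
\item $\Gamma_q$ is a convex cone, stable under adding positive semidefinite matrices. Its closure is $\{e_1,\dots,e_q\ge0\}$. Deleting one eigenvalue of $h\in\Gamma_q$ leaves a list with $e_1,\dots,e_{q-1}>0$.
\item For $h\in\Gamma_q$, the Newton tensor $S(h):=\partial e_q/\partial h$ is positive definite, $\tr S(h)=(n-q+1)e_{q-1}(h)$, and $\tr(S(h)B)\ge0$ for all $B\in\overline{\Gamma}_q$.
\item On $\Gamma_q$, the function $F:=e_q/e_{q-1}$ is concave, has a positive definite derivative, and tends to zero at boundary points.
\end{itemize}
Let $\Omega\subset\R^{n+1}$ be a compact smooth domain with outer normal~$\nu$ and shape operator $h=d\nu$. It is called \emph{$q$-convex} if $h\in\Gamma_q$ on~$\partial\Omega$. Put $V(\Omega):=\int_{\partial\Omega}e_{q-1}(h)$. For convex~$\Omega$ this is a fixed multiple of the intrinsic volume of degree $n+1-q$. If the boundary moves with normal velocity~$v$, and $W$ is a smooth vector field, then~\cite{reilly}
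\begin{equation}\label{eq:reilly}
\frac{d}{dt}V=q\int_{\partial\Omega}e_q(h)\,v,\qquad
q\int_{\partial\Omega}e_q(h)\langle W,\nu\rangle=\int_{\partial\Omega}\tr(S(h)J_W).
\end{equation}
Here $S(h)$ is extended to~$\R^{n+1}$ by $S(h)\nu=0$. The second identity holds because $S(h)$ is divergence free on~$\partial\Omega$.

\subsection{The contraction hypothesis}
Let $\Theta:D\to\R^{n\times n}$ be $C^1$ and non-singular, let $\Theta_f$ be its derivative along~$f$, and put $\bar J:=\Theta_f\Theta^{-1}+\Theta J_f\Theta^{-1}$.

\begin{Assumption}\label{as}
The set $K\subset D$ is compact, and $x(\tau,K)=K$ for some $\tau>0$. There is a continuous function $M:\R\times D\to\R$ such that
\[
\mu_p(\bar J^{[\alpha]})\le M\ \text{ a.e.},\qquad \int_0^\tau M(t,x(t,a))\,dt<0\ \text{ for all }a\in K.
\]
\end{Assumption}

If $f$ is $C^1$, the choice $M=\mu_p(\bar J^{[\alpha]})$ gives the hypothesis of~\cite[Thm.~8]{wpms}. If~\eqref{eq:ac} holds a.e., one can take $\Theta=I$ and $M=-\eta$.

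When using Assumption~\ref{as}, we read the time argument of $f$ and $M$ modulo~$\tau$. This does not change $x(\tau,\cdot)$. We put $\hat K:=\{(t,x(t,a)):t\in[0,\tau],\,a\in K\}$, and fix $\eta>0$ such that
\begin{equation}\label{eq:eta}
\int_0^TM(t,x(t,a))\,dt\le-2\eta T\quad\text{for all }a\in K,\ T\in\tau\mathbb N .
\end{equation}

\section{Piecewise smooth $\alpha$ contracting systems}\label{sec:tame}

We first isolate the property that replaces differentiability.

\begin{Definition}
A locally Lipschitz field $f$ is \emph{tame} if, for every $\eps>0$, every compact subset of $\R\times D$ is covered by the closures of finitely many open sets $U_i\Subset\R\times D$ for which there are matrices~$A_i$ with
\begin{equation}\label{eq:tame}
|f(t,y)-f(t,x)-A_i(y-x)|\le\eps|y-x|\quad\text{whenever }(t,x),(t,y)\in\overline{U_i}.
\end{equation}
\end{Definition}

\begin{Proposition}
A locally Lipschitz field $f$ is tame in each of the following cases:
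(a)~$f$ is piecewise~$C^1$, that is, locally there are finitely many $C^1$ fields~$g_i$ such that at each point $f$ equals one of them;
(b)~$f$ is semialgebraic.
\end{Proposition}

\begin{IEEEproof}
It is enough to cover a small open ball about a given point. In case~(a), take the ball so small that each $J_{g_i}$ stays within~$\eps$ of a constant~$A_i$. Let $U_i$ be the interior of the set where $f=g_i$ in this ball. A finite union of nowhere dense sets is nowhere dense, so the sets $\overline{U_i}$ cover the ball. Since $f=g_i$ on~$\overline{U_i}$, \eqref{eq:tame} holds.

In case~(b), $f$ is $C^1$ with bounded derivative off a nowhere dense semialgebraic subset of the ball. Split the rest into finitely many semialgebraic sets, on each of which the derivative in $(t,x)$ is within $\eps/C_n$ of a constant. For a suitable $C_n$ depending only on~$n$, every semialgebraic set is a finite union of semialgebraic pieces in which any two points are joined by an arc of length at most $C_n$ times their distance~\cite{kp}. On each such piece, and hence on its closure, $f$ differs from a linear map by an $\eps$-Lipschitz map. Let the $U_i$ be the interiors of the pieces. Their union is dense in the ball.
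\end{IEEEproof}

Our first result contains~\cite[Thm.~8]{wpms}. Its proof combines the ellipsoid covering of~\cite{do} and the stopping rule of~\cite{hunt} with a choice of scales at which a given trajectory rarely sees the switching.

\begin{Theorem}\label{thm:tame}
If $f$ is tame and Assumption~\ref{as} holds for some $p\in[1,\infty]$, then $\overline{\dim}_BK<\alpha$.
\end{Theorem}

\begin{IEEEproof}
\emph{Step 1: a substitute for the variational equation.}
Take $L\ge\eta$ such that $f$ is $(L-1)$-Lipschitz in~$x$ on a neighborhood of~$\hat K$. Cover $\hat K$ as in~\eqref{eq:tame}, with $\eps\in(0,1)$ to be chosen. Let $Z_i(t):=\{x:(t,x)\in\overline{U_i}\cap\hat K\}$, with $t$ read modulo~$\tau$. We have $\|J_f-A_i\|\le\eps$ a.e.\ in the open set~$U_i$. By continuity, at every point of $\overline{U_i}\cap\hat K$,
\[
\|A_i\|\le L,\qquad \mu_p\big((\Theta_f\Theta^{-1}+\Theta A_i\Theta^{-1})^{[\alpha]}\big)\le M+C\eps .
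\]
For $a\in K$, let $A_a(t):=A_i$, where $i$ is the least index with $x(t,a)\in Z_i(t)$. For $T\in\tau\mathbb N$, let $X_a$ be the value at time~$T$ of the solution of $\dot X=A_a(t)X$, $X(0)=I$. Applying~\eqref{eq:coppel} to $\Theta X$ and using~\eqref{eq:eta} gives $\omega_\alpha(X_a)\le Ce^{-\eta T}$ for all small~$\eps$.

The singular values of~$X_a$ lie in $[E^{-1},E]$, where $E:=e^{LT}$. So, with $\beta:=\alpha-\eta/(2L)$, we have $\omega_\beta(X_a)\le Ce^{-\eta T/2}$. Call the integer powers of two \emph{dyadic}, and let $\rho(a)$ be the largest dyadic number not exceeding $\sigma_{\lfloor\beta\rfloor+1}(X_a)$. For large~$T$ it lies in $[1/(2E),1/2]$, so it takes at most $H:=2LT+1$ values. The $\rho(a)$-neighborhood of the ellipsoid $X_aB_1$ is covered by at most
\begin{equation}\label{eq:ell}
C\prod_{i\le\lfloor\beta\rfloor}\frac{\sigma_i(X_a)}{\rho(a)}\le\theta\rho(a)^{-\beta},\qquad\theta:=Ce^{-\eta T/2},
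\end{equation}
cubes of diameter~$\rho(a)$. The constants $C$ do not depend on $T$ or~$\eps$. Fix $T$ so large that $H\theta\le1/8$, and put $G:=x(T,\cdot)$.

\emph{Step 2: good scales.}
Let $b\in K$ and let $r$ be dyadic. Call $t\in[0,T]$ \emph{exceptional} if
\[
\eps r<\dist(x(t,b),Z_i(t))\le Er\quad\text{for some }i.
\]
Call $b$ \emph{$r$-good} if the exceptional times have measure at most~$\eps$. For fixed $b,t,i$, the displayed inequalities hold for at most $1+\log_2(E/\eps)$ dyadic~$r$. Sum over~$i$ and integrate over~$t$. It follows that each~$b$ fails to be $r$-good for at most $N_0$ dyadic~$r$, where $N_0$ does not depend on~$b$.

Suppose that $a,b\in K$, $|a-b|\le r$, and $b$ is $r$-good. Then $w(t):=x(t,b)-x(t,a)$ satisfies $|w|\le Er$. Let $i$ be the index that defines $A_a(t)$. Then $x(t,b)$ is within~$Er$ of~$Z_i(t)$. If $t$ is not exceptional, it is therefore within~$\eps r$ of~$Z_i(t)$, and~\eqref{eq:tame} gives
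\[
|\dot w-A_a(t)w|\le(E+1+2L)\eps r .
\]
At exceptional times the left-hand side is at most $2LEr$. By Gronwall's inequality,
$|G(b)-G(a)-X_a(b-a)|\le C_T\eps r$, with $C_T$ independent of~$\eps$. We now fix $\eps$ so small that $C_T\eps\le1/(2E)$.

Let $Y\subseteq K$ have diameter at most~$r$, and suppose that $\rho(\cdot)$ has the constant value~$\rho$ on~$Y$. If all points of~$Y$ are $r$-good, then by~\eqref{eq:ell} the set $G(Y)$ is covered by $\theta\rho^{-\beta}$ sets of diameter at most~$\rho r$. Otherwise we use $\diam G(Y)\le Er$, which shows that $Q\theta\rho^{-\beta}$ such sets suffice, for a constant $Q\ge1$.

\emph{Step 3: counting.}
Choose an integer $N_1$ with $Q^{N_0/N_1}\le2$. Let $\delta\in(0,1)$ and $a\in K$. Follow the orbit of~$a$ under~$G$ backwards in~$K$ until the product of the values of~$\rho$ is first at most~$\delta$. This gives points $b_0,\dots,b_m=a$, with $G(b_i)=b_{i+1}$, and numbers $\rho_i:=\rho(b_i)$ such that
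\[
\delta/(2E)\le\rho_0\cdots\rho_{m-1}\le\delta .
\]
For $j\in\{1,\dots,N_1\}$, put $r_i:=2^{-j}\rho_0\cdots\rho_{i-1}$. Call $i<m$ \emph{bad} if $b_i$ is not $r_i$-good. Each~$i$ is bad for at most $N_0$ values of~$j$. So we can choose $j$ with at most $mN_0/N_1$ bad indices.

The \emph{type} of~$a$ consists of $m$, this~$j$, the sequence $(\rho_i)$, and the set of bad indices. For each~$m$ there are at most $N_1(2H)^m$ types. Fix a type. Cover the corresponding points~$b_0$ by $C$ sets of diameter at most~$2^{-N_1}$, and apply Step~2 successively to the points $b_0,\dots,b_{m-1}$. The points of this type are then covered by
\[
CQ^{mN_0/N_1}\theta^m(\rho_0\cdots\rho_{m-1})^{-\beta}\le C(2\theta)^m\delta^{-\beta}
\]
sets of diameter at most~$\delta$. Since $4H\theta\le1/2$, the sum over all types is at most $C\delta^{-\beta}$. Hence $\overline{\dim}_BK\le\beta<\alpha$.
\end{IEEEproof}

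\begin{Example}
Consider $\dot x_i=\varphi(x_{i+1})-bx_i$, with indices modulo~$3$ and $b\in(0,1/2)$. The case $\varphi=\sin$ is the Thomas system treated in~\cite{wpms}. Let $\varphi$ be any $1$-Lipschitz piecewise~$C^1$ function, such as a triangle wave. Then $\mu_1(J_f^{[2]})\le1-2b$ and $J_f^{[3]}=-3b$ a.e. By Thm.~\ref{thm:tame}, every compact strongly invariant set has $\overline{\dim}_BK\le2+(1-2b)/(1+b)$. Trajectories may be tangent to the switching planes or pass through their intersections.
\end{Example}

\section{Lipschitz $\alpha$ contracting systems}\label{sec:lip}

Throughout this section, $q:=\lfloor(n-1)/\alpha\rfloor$ and $d:=n-q$. A Lipschitz flow need not be close to linear at any scale, so we need an estimate that does not involve a modulus of continuity of the Jacobian. To obtain one, we enclose a cone over the transported set in a $q$-convex domain of~$\R^{n+1}$, and show that $V$ decays. The three lemmas below assume $q\ge1$.

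\subsection{Properties of $q$-convex domains}
We start with the link between $\alpha$~contraction and the cone~$\Gamma_q$.

\begin{Lemma}\label{lem:newton}
Let $h\in\Gamma_q$ act on a hyperplane of~$\R^{n+1}$, and let $S$ be $S(h)$ extended by zero. If $A\in\R^{n\times n}$ and $P(A)\le-\eta<0$, then
\[
\tr\big(S\diag(A,0)\big)\le-\eta n^{-2}\tr S .
\]
\end{Lemma}

\begin{IEEEproof}
Let $S'$ be the upper left $n\times n$ block of~$S$, and let $v\in\R^n$ be a unit vector. Compress $\diag(I-\alpha vv^T,0)$ to the hyperplane. By interlacing, the ordered eigenvalues of the compression are at least $(1-\alpha,0,1,\dots,1)$. For this list,
\[
e_j=\binom{n-1}{j}\Big(1-\frac{\alpha j}{n-1}\Big)\ge0\quad\text{for }j\le q .
\]
So the compression belongs to~$\overline\Gamma_q$, and pairing it with $S(h)$ gives $\alpha\,v^TS'v\le\tr S'$.

Likewise, the eigenvalues of the compression of $\diag(I,1-n/q)$ are at least $(1-n/q,1,\dots,1)$, for which $e_j=\binom nj(1-j/q)\ge0$ when $j\le q$. This gives $\tr S'\ge(1-q/n)\tr S\ge\tr S/n>0$. Hence $\alpha S'/\tr S'\in\mathcal S$, and~\eqref{eq:fan} yields $\tr(S'A)\le-\eta\tr S'/\alpha$. The claim follows since $\alpha\le n$.
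\end{IEEEproof}

Next we show that a $q$-convex domain with small~$V$ cannot carry a probability measure of small energy.

\begin{Lemma}\label{lem:cap}
If $m$ is a finite measure on a $q$-convex domain $\Omega\subset\R^{n+1}$, then $|m|^2\le C(n)\,I_{d+1}(m)\,V(\Omega)$.
\end{Lemma}

\begin{IEEEproof}
Let $\kappa$ be the list of eigenvalues of $h\in\Gamma_q$, and let $\kappa|i$ be this list without~$\kappa_i$. Suppose that $q\ge2$. The numbers $e_{q-1}(\kappa|i)$ are positive and sum to $(n-q+1)e_{q-1}(\kappa)$. Hence
\[
|\kappa_i|\,e_{q-2}(\kappa|i)=|e_{q-1}(\kappa)-e_{q-1}(\kappa|i)|\le n\,e_{q-1}(\kappa).
\]
Applying the same argument to $\kappa|i$, and continuing, bounds every product of $q-1$ entries of~$\kappa$. Thus
\begin{equation}\label{eq:comp}
\|h^{(q-1)}\|_2\le n^{q-1}e_{q-1}(h).
\end{equation}
This also holds for $q=1$, with $h^{(0)}:=1$.

Fix a subspace $H$ of dimension $d+1$, so that $\dim H^\perp=q$, and put $\nu':=\pi_{H^\perp}\nu$. On the part of~$\partial\Omega$ where $\nu'\ne0$, consider the map
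\[
X\mapsto(\pi_HX,\ \nu'/|\nu'|)
\]
into the product of~$H$ with the unit sphere of~$H^\perp$. By Sard's theorem, for a.e.\ $y\in\pi_H\Omega$ the slice $\Omega\cap(y+H^\perp)$ is a compact smooth domain with outer normal $\nu'/|\nu'|$. This normal takes every value in the sphere. So the image of the map has measure at least $c\vol_{d+1}(\pi_H\Omega)$.

Let $N:=H^\perp\cap\nu^\perp$, a space of dimension $q-1$. The derivative of the first component of the map vanishes on~$N$ and has norm at most one. The derivative of the second component equals $\pi_Nh/|\nu'|$ on~$N$. So the Jacobian determinant is at most $\|h^{(q-1)}\|_2|\nu'|^{1-q}$ in absolute value. The area formula and~\eqref{eq:comp} give
\[
\vol_{d+1}(\pi_H\Omega)\le C\int_{\partial\Omega}e_{q-1}(h)\,|\nu'|^{1-q}.
\]
Since $\dim H^\perp=q$, the average of $|\nu'|^{1-q}$ over~$H$ is a finite constant. Now apply~\eqref{eq:proj}.
\end{IEEEproof}

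\subsection{A curvature flow with drift}
Transport by a vector field can destroy $q$-convexity. To prevent this we add a small multiple of the inverse curvature flow of Gerhardt~\cite{gerhardt} and Urbas~\cite{urbas}, which Guan and Li~\cite{gl} used to prove inequalities for~$V$. The proof below adapts the estimates of~\cite{gerhardt,urbas} to the drift.

\begin{Lemma}\label{lem:flow}
Let $W(t,X)$ be smooth on $[0,T]\times(\R^{n+1}\setminus\{0\})$ and positively homogeneous of degree one in~$X$. Let $\Omega_0$ be an ellipsoid centered at the origin, and let $\eps>0$. Then there is a smooth family of star-shaped $q$-convex domains $\Omega_t$, $t\in[0,T]$, moving with outer normal velocity $\eps/F(h)+\langle W,\nu\rangle$.
\end{Lemma}

\begin{IEEEproof}
Write $\partial\Omega_t=\{e^{u(t,\theta)}\theta:\theta\in\mathbb S^n\}$ and $\gamma:=(I+\nabla u\nabla u^T)^{-1/2}$. In a suitable orthonormal frame, $h=e^{-u}(1+|\nabla u|^2)^{-1/2}(I-\gamma\nabla^2u\,\gamma)$. The motion becomes
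\begin{equation}\label{eq:pde}
u_t=\frac{\eps(1+|\nabla u|^2)}{F(I-\gamma\nabla^2u\,\gamma)}+\langle W(t,\theta),\theta-\nabla u\rangle .
\end{equation}
While $h\in\Gamma_q$, this equation is parabolic and convex in~$\nabla^2u$. It has a smooth solution for a short time. We derive bounds on the maximal interval of existence in $[0,T]$, with constants that may depend on all the data.

The first term on the right of~\eqref{eq:pde} commutes with rotations and time shifts, and involves only derivatives of~$u$. Let $w$ be either $u_t$ or the derivative of~$u$ along an infinitesimal rotation. Then $w_t=\mathcal Lw+O(1+|\nabla u|)$, where $\mathcal L$ is a linear elliptic operator with no zeroth-order term. Finitely many rotations control $|\nabla u|$. So the maximum principle and Gronwall's inequality bound $\nabla u$, then~$u_t$, and then~$u$. By~\eqref{eq:pde}, $F(h)\ge c$. Also, the support function $\zeta:=\langle X,\nu\rangle$ stays between two positive constants.

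To bound~$h$, parametrize the boundary so that $\partial_tX=-\Psi\nu+W$, where $\Psi:=-\eps/F(h)$. Let superscripts on~$\Psi$ denote derivatives in~$h$, and put $\Box:=\partial_t-\Psi^{ab}\nabla_a\nabla_b$. The function $\Psi$ is homogeneous of degree~$-1$, so the standard evolution equations are
\begin{align*}
\Box h^i_j&=\Psi^{ab,cd}\nabla^ih_{ab}\nabla_jh_{cd}+2\Psi(h^2)^i_j+\Psi^{ab}(h^2)_{ab}\,h^i_j+O(1+\|h\|),\\
\Box\zeta&=\Psi^{ab}(h^2)_{ab}\,\zeta+O(1).
\end{align*}
The $O$-terms are the variations caused by transport along~$W$. They involve only $X$, $\nu$, $W$, the first two derivatives of~$W$, and at most one factor~$h$.

Since $\Psi$ is concave and negative, the first two terms in $\Box h$ are negative semidefinite. Let $\kappa_1$ be the largest eigenvalue of~$h$. From $e_1(h)>0$ and $F(h)\ge c$ we get $1+\|h\|\le C\kappa_1$. At a spatial maximum of $\log(\kappa_1/\zeta)$, the terms containing $\Psi^{ab}(h^2)_{ab}$ cancel, and so do the gradient terms produced by the logarithms. Hence this maximum grows at most linearly in time, and $h$ is bounded.

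Together with $F(h)\ge c$, this keeps $h$ in a compact subset of~$\Gamma_q$. So~\eqref{eq:pde} is uniformly parabolic along the solution. The Evans--Krylov and Schauder estimates~\cite[Ch.~XIV]{lieb} bound all derivatives of~$u$, and the solution extends to~$[0,T]$.
\end{IEEEproof}

\subsection{The dimension bound}
The following estimate concerns smooth fields, but its constants depend only on bounds for the first derivative.

\begin{Proposition}\label{prop:content}
Let $L\ge\eta>0$. There are $\beta\in(0,d)$ and $c,C>0$, depending only on $n,\alpha,\eta,L$, with the following property. Let $T>0$ and $R:=2e^{LT}$. Let $g$ be a smooth field on $[0,T]\times B_{3R}$ with
\[
g(t,0)=0,\qquad\|J_g\|\le L,\qquad P(J_g)\le-\eta .
\]
Then the time-$T$ map $\phi$ of $\dot y=g(t,y)$ satisfies $\Hc^\beta(\phi(B_1))\le Ce^{-cT}$.
\end{Proposition}

\begin{IEEEproof}
Put $c_1:=\eta/(2n^2)$, $\beta:=d-c_1/(2L)$, and $\varrho:=e^{-LT}$. Trajectories from~$B_2$ stay in~$B_R$, and $\phi(B_2)$ contains the $\varrho$-neighborhood of~$\phi(B_1)$. Take $m$ on $\phi(B_1)$ as in~\eqref{eq:frost}. It is enough to show that
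\begin{equation}\label{eq:goal}
|m|\le C\varrho^{\beta-d}e^{-c_1T}=Ce^{-c_1T/2}.
\end{equation}
Let $m'$ be the convolution of~$m$ with the uniform probability measure on~$B_\varrho$. It is carried by~$\phi(B_2)$, satisfies $m'(B(y,r))\le r^\beta$, and has density at most $C\varrho^{\beta-n}$.

Suppose first that $q=0$. Since $(\alpha/n)I\in\mathcal S$, we have $\tr J_g\le-\eta$. So $\phi(B_2)$ has volume at most $Ce^{-\eta T}$, and the density bound gives~\eqref{eq:goal}.

Now let $q\ge1$. Splitting the energy integral at distance~$\varrho$ gives
\begin{equation}\label{eq:energy}
I_d(m')\le C\varrho^{\beta-d}|m| .
\end{equation}
Replace $g$ by $\chi(|y|/R)g-\Lambda\psi(|y|/R)y$. This does not change $g$ on~$B_R$, and the new field equals $-\Lambda y$ outside~$B_{4R}$. The Jacobian of $\psi(|y|/R)y$ is symmetric and at least $\psi(|y|/R)I$. So for large~$\Lambda$ we have $P(J_g)\le-\eta$ on all of~$\R^n$.

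For $\delta\in(0,1/R]$, define a field on $\R^n\times\R$ by
\[
W(t,y,z):=\begin{cases}\big(\delta z\,g(t,y/(\delta z)),\,0\big),&z>0,\\ (-\Lambda y,\,0),&z\le0 .\end{cases}
\]
It is homogeneous of degree one and smooth off the origin. For $z>0$, its time-$T$ map takes $(\delta zy,z)$ to $(\delta z\phi(y),z)$. At each point, $J_W$ differs from a matrix $\diag(A,0)$ with $P(A)\le-\eta$ by a matrix of norm at most $\delta\sup|g-J_gy|$. This supremum is finite. Choose $\delta$ so small that the error is at most~$c_1$.

Let $\Omega_0:=\{|y|^2/(4\delta)^2+z^2/4\le1\}$. It contains all points $(\delta zy,z)$ with $y\in B_2$ and $z\in[0,1]$. Comparing its intrinsic volume with that of an enclosing box gives $V(\Omega_0)\le C\delta^d$. Apply Lemma~\ref{lem:flow} with $\eps:=c_1/q$. By~\eqref{eq:reilly}, Lemma~\ref{lem:newton}, and $\tr S(h)\ge2e_{q-1}(h)$,
\[
\frac{d}{dt}V(\Omega_t)=q\eps V(\Omega_t)+\int_{\partial\Omega_t}\tr(S(h)J_W)
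\le c_1V(\Omega_t)-c_1\int_{\partial\Omega_t}\tr S(h)\le-c_1V(\Omega_t).
\]
Hence $V(\Omega_T)\le C\delta^de^{-c_1T}$.

The boundary moves outwards relative to~$W$, so $\Omega_T$ contains the image of~$\Omega_0$ under the flow of~$W$. Let $\tilde m$ be the image of $m'\times dz|_{[1/2,1]}$ under $(y,z)\mapsto(\delta zy,z)$. It is carried by~$\Omega_T$ and has mass $|m|/2$. Since $\delta R\le1$, the images of $(y,z)$ and $(y',z')$ are at distance at least $c(|z-z'|+\delta|y-y'|)$. Integrating in $z$ and~$z'$ gives $I_{d+1}(\tilde m)\le C\delta^{-d}I_d(m')$. Lemma~\ref{lem:cap} and~\eqref{eq:energy} now yield
\[
|m|^2\le C\delta^{-d}\varrho^{\beta-d}|m|\cdot\delta^de^{-c_1T}.
\]
The powers of $\delta$ cancel, and~\eqref{eq:goal} follows.
\end{IEEEproof}

We can now drop tameness altogether.

\begin{Theorem}\label{thm:lip}
If $f$ is locally Lipschitz and Assumption~\ref{as} holds with $p=2$, then
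\[
\dim_HK<n-\Big\lfloor\frac{n-1}{\alpha}\Big\rfloor .
\]
\end{Theorem}

\begin{IEEEproof}
Let $T\in\tau\mathbb N$, $G:=x(T,\cdot)$, $a\in K$, and $r>0$. Use the moving coordinates
\[
y:=r^{-1}e^{\xi(t)}\Theta(x(t,a))\,(x-x(t,a)),\qquad
\xi(t):=-\frac1\alpha\int_0^t\big(M(t',x(t',a))+2\eta\big)\,dt' .
\]
By~\eqref{eq:eta}, $\xi(T)\ge0$. The system becomes $\dot y=g(t,y)$, with $g(t,0)=0$ and
\[
J_g=\dot\xi I+\Theta_f\Theta^{-1}+\Theta J_f(t,x)\Theta^{-1}\quad\text{a.e.},
\]
where $\Theta$ and $\Theta_f$ are evaluated along $x(t,a)$. On any fixed ball in~$y$, as $r\to0$, we have $J_g=\dot\xi I+\bar J(t,x)+o(1)$ and $M(t,x)=M(t,x(t,a))+o(1)$, uniformly in $a\in K$ and $t\in[0,T]$. So there is $L\ge\eta$, independent of $T$ and~$a$, such that for $r\le r_0(T)$,
\[
\|J_g\|\le L\quad\text{and}\quad P(J_g)\le-\eta\quad\text{a.e.\ on }[0,T]\times B_{7e^{LT}} .
\]

Extend $g$ periodically in time, mollify it in $(t,y)$, and subtract the value at $y=0$. By convexity, both bounds persist on~$B_{6e^{LT}}$. The flows of the mollified fields converge uniformly to that of~$g$, forwards and backwards in time. So the image of~$B_{1/2}$ under the original flow lies in the image of~$B_1$ under a mollified flow. Apply Prop.~\ref{prop:content} and return to the coordinates~$x$. We obtain
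\[
\Hc^\beta(G(Y))\le Ce^{-cT}(\diam Y)^\beta
\]
for all $Y\subseteq K$ with $\diam Y\le r_1(T)$, where $r_1(T)>0$, and where $\beta<d$, $c$ and~$C$ do not depend on~$T$.

Fix $T$ with $Ce^{-cT}<1/2$. Then $G(Y)$ is covered by sets $Y_i\subseteq K$ with $\sum_i(\diam Y_i)^\beta\le\frac12(\diam Y)^\beta$. In particular, the $Y_i$ are again small enough. Starting with a finite cover of $K=G(K)$ and iterating gives $\Hc^\beta(K)=0$.
\end{IEEEproof}

\section{Sharpness of the bounds}\label{sec:sharp}

In this section $1<\alpha\le n$. All the systems constructed in Thms.~\ref{thm:eq} and~\ref{thm:per} are globally Lipschitz on $\R\times\R^n$, and satisfy~\eqref{eq:ac} a.e.\ with $p=2$.

\subsection{Large sets of equilibria}
The basic tool is the field $-|x|^{-\alpha}x$. Up to a constant factor, it is the gradient of the Riesz kernel in Harvey and Lawson's theory of $p$-convexity~\cite{hl}. It allows a small ball to be moved rigidly while $P$ stays small.

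\begin{Lemma}\label{lem:ext}
(a) Let $g$ be a smooth field on~$\R^n$ with $P(J_g)\le\delta$ on~$B_2$, where $\delta\ge0$. For every $R\ge2$ there is a smooth field~$g_R$, equal to~$g$ on~$B_1$ and supported in~$B_{3R}$, with $P(J_{g_R})\le\max\{\delta,C_gR^{-\alpha}\}$.

(b) For $|v|\le1$ and $\ell\ge6r$, there is a smooth field $g_{v,r,\ell}$, depending smoothly on~$\ell$, that equals~$v$ on~$B_r$, is supported in~$B_\ell$, and has $P(J_{g_{v,r,\ell}})\le C_0r^{\alpha-1}\ell^{-\alpha}$. Here $C_0=C_0(n,\alpha)$.
\end{Lemma}

\begin{IEEEproof}
Let $Z(x):=-\psi(|x|)|x|^{-\alpha}x$. For $S\in\mathcal S$ and $w:=x^TSx/|x|^2\in[0,1]$,
\[
\tr(SJ_Z)=-\alpha(1-w)\psi(|x|)|x|^{-\alpha}-w\psi'(|x|)|x|^{1-\alpha}.
\]
So $P(J_Z)\le0$ everywhere, and $P(J_Z)\le-c$ for $2\le|x|\le3$. For large~$\Lambda$, the field $\chi(|x|)g+\Lambda Z$ therefore has $P\le\delta$ everywhere. Let $g_R$ be its product with $\chi(|x|/R)$. This cutoff acts only where the field equals $-\Lambda|x|^{-\alpha}x$, and there $\|J_{g_R}\|\le C\Lambda R^{-\alpha}$. This proves~(a). For~(b), take $g\equiv v$, $\delta=0$, and $g_{v,r,\ell}(x):=g_{\ell/(3r)}(x/r)$.
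\end{IEEEproof}

\begin{Theorem}\label{thm:eq}
For every $d_0<n-n/\alpha$ there is a time-invariant Lipschitz $\alpha$~contracting system in~$\R^n$ with a compact set~$K$ of equilibria such that $\dim_HK>d_0$.
\end{Theorem}

\begin{IEEEproof}
For small~$r$, put $\ell:=(2C_0r^{\alpha-1})^{1/\alpha}$, so that $6r\le\ell\le1/2$. Choose $N\ge c\ell^{-n}$ points $a_i\in B_{1/2}$ at mutual distance more than~$2\ell$, and let $g(x):=\sum_ig_{a_i,r,\ell}(x-a_i)$. Then $g$ is supported in~$B_1$, equals $a_i$ on $B(a_i,r)$, and has $P(J_g)\le1/2$.

For a word $w=(i_0,\dots,i_{j-1})$ of length $|w|=j\ge0$, let $c_w:=\sum_{l<j}r^la_{i_l}$. Put
\[
v(x):=\sum_wr^{|w|}g\big((x-c_w)/r^{|w|}\big).
\]
The term indexed by~$w$ is supported in $B(c_w,r^{|w|})$, and is constant on the corresponding ball of each extension of~$w$. So at any point at most one term has a nonzero Jacobian. The partial sums converge uniformly, are uniformly Lipschitz, and have $P\le1/2$. By convexity, $P(J_v)\le1/2$ a.e.

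On the self-similar set $K:=\{\sum_{l\ge0}r^la_{i_l}\}$ we have $v(x)=x$. So $f(x):=v(x)-x$ vanishes on~$K$, and $P(J_f)\le1/2-\alpha<0$ a.e. Finally, $\dim_HK=\log N/\log(1/r)$, which exceeds~$d_0$ for small~$r$.
\end{IEEEproof}

For example, a Lipschitz $2$~contracting system in~$\R^5$ can have a set of equilibria of dimension greater than~$2.4$. Thus, ``$C^1$'' cannot be replaced by ``Lipschitz'' in~\cite[Thm.~8]{wpms}.

\subsection{Time-periodic systems}
To approach the bound of Thm.~\ref{thm:lip} we need denser families of balls that can still be pulled apart. We place them along thin parallel tubes. The barrier used below resembles the attachment of thin handles in~\cite{lm,sha}.

\begin{Lemma}\label{lem:tubes}
Let $d_1:=n-(n-1)/\alpha$ if $\alpha\le n-1$, and $d_1:=n$ otherwise. Fix $d_0<d_1$ and $\delta>0$. For all small~$r$ there are $N\ge r^{-d_0}$ points $a_i\in B_{1/2}$, at mutual distance at least~$12r$, and a compactly supported smooth field~$g$, such that $g=a_i$ on $B(a_i,r)$ and $P(J_g)\le\delta$.
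\end{Lemma}

\begin{IEEEproof}
Write $x=(y,z)\in\R^{n-1}\times\R$. Fix $\beta\in(1,\alpha)$ close to~$\alpha$, and $\eps>0$ with $(\beta-1)(1+2\eps)^4<\alpha-1$. Put $\ell:=C_1r^{1-1/\beta}$ if $\alpha\le n-1$, and $\ell:=6r$ otherwise. Put $w:=C_2r$. The constants $C_1$ and $C_2\ge12$ will be large and independent of~$r$.

Choose at least $c\ell^{1-n}$ points $b\in\R^{n-1}$ with $|b|\le1/4$, at mutual distance more than~$2\ell$. Let the $a_i$ be the points $(b,jw)$ with $j\in\mathbb Z$ and $|jw|\le1/4$. Their number is at least $c\,r^{-1}\ell^{1-n}$. This exceeds $r^{-d_0}$ if $\beta$ is close enough to~$\alpha$ and $r$ is small.

\emph{Step 1: the field in the tubes.}
Take a smooth nondecreasing function $\varphi$ with $\varphi(z)=jw$ for $|z-jw|\le w/4$, and $|\varphi''|\le C/w$. Let $g_0$ be any smooth field such that, in each tube $|y-b|\le2r$,
\[
g_0(y,z)=\Big(b-\frac{\varphi'(z)}{\alpha-1}(y-b),\ \varphi(z)\Big).
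\]
Then $g_0=a_i$ on $B(a_i,r)$. In the tubes, the diagonal part of~$J_{g_0}$ has $P=0$, and the remaining part has norm at most $Cr/w$. So $P(J_{g_0})\le\delta$ there if $C_2$ is large.

\emph{Step 2: a barrier.}
For $\rho>r$, define $\vartheta(\rho)\in[0,\pi/2)$ and $U(\rho)$ by
\[
\sin\vartheta(\rho)=\chi(3\rho/\ell)\Big(\frac{2r\rho}{r^2+\rho^2}\Big)^{\beta-1},\qquad U(\rho):=\int_\rho^\infty\tan\vartheta .
\]
Then $U=0$ for $\rho\ge\ell$, and $U(2r)\le C\ell\le1$. As $\rho\downarrow r$ we have $1-\sin\vartheta=O((\rho-r)^2)$, so $U\to\infty$. Let
\[
\Phi(y,z):=z+\tfrac\eps2|y|^2-\sum_bU(|y-b|),
\]
with $\Phi:=-\infty$ where $|y-b|\le r$ for some~$b$. Note that $\partial_z\Phi=1$. We claim that at points of~$B_2$ where $\Phi$ is finite,
\begin{equation}\label{eq:conv}
S\in\mathcal S,\quad S\nabla\Phi=0\quad\Longrightarrow\quad\tr(S\nabla^2\Phi)>0 .
\end{equation}
If $\alpha>n-1$, then every $S\in\mathcal S$ is non-singular, and there is nothing to prove.

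So let $\alpha\le n-1$. Parametrize $(\nabla\Phi)^\perp$ by the $y$-component~$\xi$. The Hessian of~$\Phi$ then restricts to $\xi^T\nabla_y^2\Phi\,\xi$. Write $\rho:=|y-b|$ for the nearest~$b$, and regard $U$ as a function of~$y$. For $\rho\ge2\ell/3$,
\[
\|\nabla^2U\|\le Cr^{\beta-1}\ell^{-\beta}=CC_1^{-\beta}<\eps
\]
if $C_1$ is large. The restricted Hessian is then positive definite, and~\eqref{eq:conv} holds.

For $r<\rho<2\ell/3$, put $\kappa:=\tan\vartheta/\rho>0$. Relative to the squared norm $|\xi|^2+\langle\nabla U,\xi\rangle^2$, the form $-\nabla^2U$ has the eigenvalue~$\kappa$ with multiplicity $n-2$, and the eigenvalue
\[
\vartheta'=(\beta-1)\frac{r^2-\rho^2}{r^2+\rho^2}\,\kappa\ge-(\beta-1)\kappa .
\]
The Euclidean squared norm on $(\nabla\Phi)^\perp$ is $|\xi|^2+\langle\nabla U-\eps y,\xi\rangle^2$. Since $|y|\le2$, the two norms differ by a factor of at most $1+2\eps$. Also $\nabla_y^2\Phi\ge-\nabla^2U$. By the min-max principle, the least eigenvalue of the restricted Hessian is at least $-(\beta-1)(1+2\eps)^2\kappa$, and all others are at least $(1+2\eps)^{-2}\kappa$. Therefore
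\[
\tr(S\nabla^2\Phi)\ge\big((\alpha-1)(1+2\eps)^{-2}-(\beta-1)(1+2\eps)^2\big)\kappa>0,
\]
which proves~\eqref{eq:conv}.

\emph{Step 3: the field outside the tubes.}
By~\eqref{eq:conv} and compactness, there is $\Lambda>0$ such that $\tr(S\nabla^2\Phi)+\Lambda\nabla\Phi^TS\nabla\Phi>0$ for all $S\in\mathcal S$, at all points of $B_2\cap\{\Phi\ge-4\}$. Let
\[
Y:=-\psi(\Phi+5)e^{\Lambda\Phi}\nabla\Phi,
\]
with $Y:=0$ where $\Phi\le-4$. This field is smooth, vanishes on every $B(a_i,r)$, and has
\[
J_Y=-e^{\Lambda\Phi}\big(\psi(\Phi+5)(\nabla^2\Phi+\Lambda\nabla\Phi\nabla\Phi^T)+\psi'(\Phi+5)\nabla\Phi\nabla\Phi^T\big).
\]
So $P(J_Y)\le0$ on~$B_2$. On the compact part of~$B_2$ outside the open tubes of radius~$2r$ we have $\Phi\ge-3$, and hence $P(J_Y)<0$. For large~$\Lambda'$, the field $g_0+\Lambda'Y$ therefore has $P\le\delta$ on~$B_2$. Apply Lemma~\ref{lem:ext}(a) to it, with $R$ large.
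\end{IEEEproof}

The support of the field in Lemma~\ref{lem:tubes} may be very large, so its copies cannot be nested as in Thm.~\ref{thm:eq}. Instead, we let the generations of a Cantor set expand in turn, each one making room for the next.

\begin{Theorem}\label{thm:per}
For every $d_0<\max\{\lceil\alpha\rceil,\,n-(n-1)/\alpha\}$ there is a Lipschitz $\alpha$~contracting system in~$\R^n$, periodic in time with some period~$\tau$, and a compact set~$K$ of fixed points of $x(\tau,\cdot)$ such that $\dim_HK>d_0$.
\end{Theorem}

\begin{IEEEproof}
It is enough to approach the number~$d_1$ of Lemma~\ref{lem:tubes}. Indeed, $d_1\ge n-(n-1)/\alpha$. To approach $\lceil\alpha\rceil$, use the result in~$\R^{\lceil\alpha\rceil}$ and append equations $\dot x_j=-\Lambda x_j$. For large~$\Lambda$ this does not change~$P(J_f)$.

\emph{Step 1: expanding one generation.}
Take $r$, $a_i$ and $g$ from Lemma~\ref{lem:tubes}. Put
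\[
\lambda_0:=r^{-1/(\alpha-1)},\qquad E:=\frac{\delta\log(1/r)+C_0}{\alpha-1},\qquad R:=e^{2E\tau}.
\]
Here $\tau\ge2$ is an integer so large that $R>\lambda_0$ and $g(\cdot/\lambda_0)$ is supported in~$B_R$. Define
\[
g^\lambda(x):=\begin{cases}g(x/\lambda),&1\le\lambda\le\lambda_0,\\ \sum_ig_{a_i,r,6\lambda r}(x-\lambda a_i),&\lambda_0<\lambda\le R.\end{cases}
\]
This field is supported in~$B_R$ and equals $a_i$ on $B(\lambda a_i,r)$. Moreover, $P(J_{g^\lambda})\le b(\lambda)$, where $b(\lambda):=\delta/\lambda$ in the first range and $b(\lambda):=C_0r^{-1}\lambda^{-\alpha}$ in the second. By the choice of~$\lambda_0$, $\int_1^Rb\le E$.

Hence there is a smooth nondecreasing function $\lambda:\R\to[1,R]$ with $\dot\lambda\,b(\lambda)\le2E$ that equals~$1$ near $(-\infty,0]$, equals~$R$ near $[1,\infty)$, and pauses at~$\lambda_0$ for a short time. The field $G(t,x):=\dot\lambda(t)g^{\lambda(t)}(x)$ is smooth and supported in $(0,1)\times B_R$. It satisfies
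\begin{equation}\label{eq:block}
P(J_G)\le2E,\qquad G(t,\cdot)=\dot\lambda(t)a_i\ \text{ on }B(\lambda(t)a_i,r).
\end{equation}

\emph{Step 2: expanding all generations.}
For $j\ge0$, let $\bar j\in\{0,\dots,\tau-1\}$ be its residue modulo~$\tau$. For $t\in[0,\tau]$ and a word $w=(i_0,\dots,i_{j-1})$, put
\[
u_j:=r^jR^{-\lfloor j/\tau\rfloor},\qquad s_j(t):=u_j\lambda(t-\bar j),\qquad c_w(t):=\sum_{l<j}s_l(t)a_{i_l}.
\]
Fix $m\in\{0,\dots,\tau-1\}$ and $t\in[m,m+1]$. Call $j$ \emph{active} if $\bar j=m$. The \emph{cell} of a word~$w$ of length~$j$ is $B(c_w(t),\rho_j)$, where $\rho_j:=Ru_j$ if $\bar j\le m$, and $\rho_j:=u_j$ otherwise. The definition of~$u_j$ gives
\[
\rho_{j+1}=ru_j\ \text{ if $j$ is active},\qquad \rho_{j+1}=r\rho_j=rs_j(t)\ \text{ otherwise}.
\]
So the cell of the extended word~$wi$ is $c_w+u_jB(\lambda(t-m)a_i,r)$ in the first case, and $c_w+\rho_jB(a_i,r)$ in the second. In both cases these cells are disjoint and lie in the cell of~$w$. Define
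\[
v(t,x):=\sum_{w:\ |w|\text{ active}}u_{|w|}\,G\big(t-m,\ (x-c_w(t))/u_{|w|}\big).
\]
Each term is supported in its cell. By~\eqref{eq:block}, it equals $\dot s_{|w|}(t)a_i$ on the cell of~$wi$. So at any point at most one term has a nonzero Jacobian, and the partial sums have uniformly bounded Jacobians with $P\le2E$. Their time derivatives are uniformly bounded too, because $\sum_ju_j<\infty$ and the $\dot c_w$ are uniformly bounded. Thus $v$ is Lipschitz on $[0,\tau]\times\R^n$, has compact support, vanishes near integer times, and has $P(J_v)\le2E$ a.e.

For an infinite word $(i_0,i_1,\dots)$, the point $y(t):=\sum_js_j(t)a_{i_j}$ lies in the cell of every initial segment of the word. Hence $\dot y=v(t,y)$. Also, $y(\tau)=Ry(0)$.

\emph{Step 3: closing the orbits.}
Put
\[
f(t,x):=-2Ex+e^{-2Et}v(t,e^{2Et}x),\qquad t\in[0,\tau],
\]
and extend periodically. This field is Lipschitz, and $P(J_f)\le2E(1-\alpha)<0$ a.e. Each $e^{-2Et}y(t)$ is a solution that returns to its initial value at time~$\tau$. The set of these initial values is $K:=\{\sum_ju_ja_{i_j}\}$. It is the disjoint union of $N^\tau$ copies of itself, scaled by $r^\tau/R$. Therefore
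\[
\dim_HK=\frac{\log N}{\log(1/r)+2E}.
\]
This is as close to~$d_1$ as desired if, in Lemma~\ref{lem:tubes}, the exponent is close to~$d_1$, $\delta$ is small, and then $r$ is small.
\end{IEEEproof}

Combining Thms.~\ref{thm:lip} and~\ref{thm:per} gives the exact threshold for every integer dimension.

\begin{Corollary}\label{cor}
Consider all locally Lipschitz systems in~$\R^n$ and all sets~$K$ that satisfy Assumption~\ref{as} with $p=2$ and a given $\alpha\in(1,n]$. Let $d^*(n,\alpha)$ be the supremum of $\dim_HK$. Then
\begin{equation}\label{eq:two}
\max\Big\{\lceil\alpha\rceil,\ n-\frac{n-1}\alpha\Big\}\le d^*(n,\alpha)\le\Big\lceil n-\frac{n-1}\alpha\Big\rceil .
\end{equation}
For $m\in\{1,\dots,n-1\}$, all these sets have $\dim_HK<m$ if and only if $\alpha\le(n-1)/(n-m)$. All of them have $\dim_HK<\alpha$ if and only if $\alpha\in\{n-1,n\}$.
\end{Corollary}

\begin{IEEEproof}
The bounds~\eqref{eq:two} restate the two theorems. If $\alpha\le(n-1)/(n-m)$, then Thm.~\ref{thm:lip} gives $\dim_HK<m$. Otherwise $n-(n-1)/\alpha>m$, and Thm.~\ref{thm:per} applies. For $\alpha\in\{n-1,n\}$, Thm.~\ref{thm:lip} gives $\dim_HK<\alpha$. In all other cases, either $\lceil\alpha\rceil>\alpha$, or $n-(n-1)/\alpha-\alpha=(\alpha-1)(n-1-\alpha)/\alpha>0$.
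\end{IEEEproof}

The two sides of~\eqref{eq:two} agree if $(n-1)/\alpha$ is an integer, if $\alpha>n-2$, or if $\alpha(n-2)\le n-1$. In particular, they agree for every $\alpha\in(1,n]$ when $n\le3$.

\begin{Remark}
Treating time as an angle turns a system from Thm.~\ref{thm:per} into a time-invariant system on $\R^n\times(\R/\tau\mathbb Z)$. This space embeds as an open subset of~$\R^{n+1}$. Let $\Theta$ be the derivative of the inverse embedding, followed by $\diag(I,1/\eps)$. Then $\bar J=\diag(J_f,0)+O(\eps)$. By~\eqref{eq:fan}, Assumption~\ref{as} holds with exponent $\alpha+1$ when $\eps$ is small. The orbits through~$K$ form a compact strongly invariant set of dimension $\dim_HK+1$. Thus, for every exponent $\alpha>2$, the dimension can approach $\lceil\alpha\rceil$ for strongly invariant sets of time-invariant systems as well.
\end{Remark}

\section{Conclusion}

The dimension bound for $\alpha$~contracting systems depends on the regularity of the vector field. The bound~$\alpha$ of~\cite{wpms} holds, for the upper box dimension and every $L_p$ norm, for all continuous piecewise smooth fields and all Lipschitz semialgebraic fields. For general Lipschitz fields and the Euclidean norm, the condition $\alpha\le m$ for dimension below an integer $m<n$ must be replaced by $\alpha\le(n-1)/(n-m)$, and this condition is optimal.

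We have not determined $d^*(n,\alpha)$ when the two sides of~\eqref{eq:two} differ. The gap is always less than one, and it first occurs for $n=4$ and $3/2<\alpha\le2$. The examples of Thm.~\ref{thm:per} are time-periodic, and the optimal bound for time-invariant systems may be smaller for some $n$ and~$\alpha$. It also remains open whether Thm.~\ref{thm:lip} holds for the box dimension, and what replaces it for other matrix measures.

\begin{thebibliography}{99}
\bibitem{wpms} C. Wu, R. Pines, M. Margaliot, and J.-J. Slotine, ``Generalization of the multiplicative and additive compounds of square matrices and contraction in the Hausdorff dimension,'' arXiv:2012.13441, 2020.
\bibitem{do} A. Douady and J. Oesterl\'e, ``Dimension de Hausdorff des attracteurs,'' \emph{C. R. Acad. Sci. Paris S\'er. A}, vol.~290, pp.~1135--1138, 1980.
\bibitem{smith} R. A. Smith, ``Some applications of Hausdorff dimension inequalities for ordinary differential equations,'' \emph{Proc. Roy. Soc. Edinburgh Sect. A}, vol.~104, pp.~235--259, 1986.
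\bibitem{kr} N. Kuznetsov and V. Reitmann, \emph{Attractor Dimension Estimates for Dynamical Systems: Theory and Computation}. Springer, 2021.
\bibitem{hunt} B. R. Hunt, ``Maximum local Lyapunov dimension bounds the box dimension of chaotic attractors,'' \emph{Nonlinearity}, vol.~9, pp.~845--852, 1996.
\bibitem{ci} V. V. Chepyzhov and A. A. Ilyin, ``On the fractal dimension of invariant sets: applications to Navier--Stokes equations,'' \emph{Discrete Contin. Dyn. Syst.}, vol.~10, pp.~117--135, 2004.
\bibitem{mp} A. Matveev and A. Pogromsky, ``Contraction theory: Hausdorff--Riemann measures as set-based Lyapunov functions,'' arXiv:2603.02797, 2026.
\bibitem{rs} V. Reitmann and U. Schnabel, ``Hausdorff dimension estimates for invariant sets of piecewise smooth maps,'' \emph{Z. Angew. Math. Mech.}, vol.~80, pp.~623--632, 2000.
\bibitem{ppz} D. Pra\v z\'ak, B. Priyasad, and M. Zelina, ``On finite-dimensional attractor to nonsmooth reaction-diffusion equations,'' arXiv:2607.29164, 2026.
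\bibitem{mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.
\bibitem{garding} L. G\aa rding, ``An inequality for hyperbolic polynomials,'' \emph{J. Math. Mech.}, vol.~8, pp.~957--965, 1959.
\bibitem{lieb} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.
\bibitem{reilly} R. C. Reilly, ``Variational properties of functions of the mean curvatures for hypersurfaces in space forms,'' \emph{J. Differential Geom.}, vol.~8, pp.~465--477, 1973.
\bibitem{kp} K. Kurdyka and A. Parusi\'nski, ``Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture,'' \emph{Adv. Stud. Pure Math.}, vol.~43, pp.~137--177, 2006.
\bibitem{gerhardt} C. Gerhardt, ``Flow of nonconvex hypersurfaces into spheres,'' \emph{J. Differential Geom.}, vol.~32, pp.~299--314, 1990.
\bibitem{urbas} J. I. E. Urbas, ``On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures,'' \emph{Math. Z.}, vol.~205, pp.~355--372, 1990.
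\bibitem{gl} P. Guan and J. Li, ``The quermassintegral inequalities for $k$-convex starshaped domains,'' \emph{Adv. Math.}, vol.~221, pp.~1725--1732, 2009.
\bibitem{hl} F. R. Harvey and H. B. Lawson, Jr., ``$p$-convexity, $p$-plurisubharmonicity and the Levi problem,'' \emph{Indiana Univ. Math. J.}, vol.~62, pp.~149--169, 2013.
\bibitem{lm} H. B. Lawson, Jr. and M.-L. Michelsohn, ``Embedding and surrounding with positive mean curvature,'' \emph{Invent. Math.}, vol.~77, pp.~399--419, 1984.
\bibitem{sha} J.-P. Sha, ``Handlebodies and $p$-convexity,'' \emph{J. Differential Geom.}, vol.~25, pp.~353--361, 1987.
\end{thebibliography}
\end{document}
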